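\documentclass{amsart}

\usepackage{amssymb,mathtools,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
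\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}

\title[Fujita Very Ampleness for Projective Bundles over Curves]{A Short Proof of Fujita Very Ampleness for Projective Bundles over Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dao recently showed that on an $n$-dimensional projective bundle $X$ over a smooth complex projective curve, the tensor product of $\omega_X$ with at least $n+2$ ample line bundles is very ample. We give a shorter proof. Truncating one Harder--Narasimhan filtration reduces the statement to the fact that a line bundle of degree at least $2g+1$ on a curve of genus $g$ is very ample.
\end{abstract}

\maketitle

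\section{Introduction}

This note gives a simple proof of Dao's theorem \cite{Dao26} on adjoint line bundles on projective bundles over curves, stated below as Theorem~\ref{thm:main}. For these varieties, the theorem contains the second half of the following conjecture.

\begin{conjecture}[Fujita \cite{Fuj87}]
Let $\calL$ be an ample line bundle on an $n$-dimensional smooth complex projective variety $X$. Then $\omega_X\otimes\calL^{\otimes k}$ is globally generated for $k\geq n+1$ and very ample for $k\geq n+2$.
\end{conjecture}

Both halves follow from Riemann--Roch for curves and from Reider's theorem \cite{Rei88} for surfaces. The preprint \cite{OAI26} announces the first half in all dimensions. On projective bundles over curves, Butler \cite{But94} and Park \cite{Par04} used minimal slopes to study normal generation and syzygies. Chen, K\"uronya, Mustopa, and Stix \cite{CKMS23,CKMS24} proved that the adjoint of a product of at least $n+1$ ample line bundles on such a variety is globally generated.

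\medskip

The difficulty with very ampleness is as follows. On $X=\PP_C(\calE)$, the adjoint bundle pushes forward to $\omega_C\otimes\Sym^m\calE\otimes\calB$ for a line bundle $\calB$. The usual vanishing argument separates two fibres when $\Sym^m\calE\otimes\calB$ has minimal slope greater than $2$, but this slope can be as small as $1+2/n$. The proof in \cite{Dao26}, which is the only earlier one we know, supposes that a length-two subscheme $Z$ is not separated and dualizes to obtain a symmetric $m$-linear form on $\calE$. It shows that the contraction of this form has rank at most one at some point, and converts the vanishing of minors into a slope inequality. It then contradicts that inequality with an estimate for all quotient bundles of $\calE$.

We argue directly, starting from the \emph{linear} forms that vanish on $Z$. They make up a subsheaf of $\calE$ of colength two, of which we keep only the Harder--Narasimhan pieces of slope at least $\mu_{\min}(\calE)-1$. A degree count shows that the forms we keep cut out either $Z$ itself or a section of $X\to C$ through $Z$. Since they cost at most one unit of slope, every section of the adjoint bundle on their zero scheme extends to $X$. It remains to compute the degree of a line bundle on $C$. No contractions or exterior powers occur, and the numerical input is one linear inequality evaluated at two points.

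Several ingredients come from earlier work. The passage to $C$ and the estimate in Proposition~\ref{prop:numerics}(ii) are as in \cite{But94,CKMS23,CKMS24,Dao26}. Bounding slopes by means of multiplication maps is a technique of \cite{But94}, and the kernel of evaluation on $Z$ is used in degree $m$ in \cite{Dao26}. The closest method is that of Alzati, Bertolini, and Besana \cite[\S4]{ABB96}, who prove very ampleness over an elliptic curve by restricting to a projective subbundle through $Z$, lowering the rank by one at a time. What we add is the choice of the subbundle, made in a single step and in any genus by Lemma~\ref{lem:truncation}.

\subsection{Main Theorem}

All varieties are defined over $\CC$.

\begin{theorem}[Dao \cite{Dao26}]\label{thm:main}
Let $X=\PP_C(\calE)$, where $C$ is a smooth connected projective curve and $\calE$ is a vector bundle on $C$ of rank $n\geq2$. For every $k\geq n+2$ and all ample line bundles $\calL_1,\dots,\calL_k$ on $X$, the line bundle
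\[
\omega_X\otimes\calL_1\otimes\dots\otimes\calL_k
\]
is very ample.
\end{theorem}

\subsection{Notation and preliminaries}

We keep $C$, $\calE$, $n$, and $X$ as in the theorem, and write $g$ for the genus of $C$ and $\pi:X\to C$ for the projection. Points of $X$ are one-dimensional quotients of fibres of $\calE$. Every line bundle on $X$ has the form $\calO_X(a)\otimes\pi^*\calM$ with $a\in\ZZ$ and $\calM\in\Pic(C)$, and
\begin{equation}\label{eq:formulas}
\pi_*\calO_X(m)\cong\Sym^m\calE\quad(m\geq0),\qquad
\omega_X\cong\calO_X(-n)\otimes\pi^*(\omega_C\otimes\det\calE);
\end{equation}
see \cite[Exercises II.7.9 and III.8.4]{Har77}. A line bundle $\calQ$ on $X$ is very ample if and only if $H^0(X,\calQ)\to H^0(Z,\calQ|_Z)$ is surjective for every subscheme $Z\subseteq X$ of length two \cite[Proposition II.7.3]{Har77}.

For such a $Z$ and any $m\geq1$, the evaluation map
\begin{equation}\label{eq:ev}
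\ev_m:\Sym^m\calE\longrightarrow\pi_*(\calO_X(m)|_Z)
\end{equation}
is a surjection onto a sheaf of length two. Indeed, $\calO_X(m)\otimes\pi^*\calH$ is very ample for a sufficiently positive $\calH\in\Pic(C)$, so $\ev_m\otimes\calH$ is surjective on global sections, and these generate its finitely supported target.

\begin{definition}
The \textbf{slope} of a nonzero vector bundle $\calV$ on $C$ is $\deg\calV/\rank\calV$. The bundle is \textbf{semistable} if no subbundle has larger slope. The \textbf{Harder--Narasimhan filtration} \cite{HN75} of $\calV$ is the unique chain of subbundles $0=\calV_0\subsetneq\dots\subsetneq\calV_\ell=\calV$ whose graded pieces $\calV_i/\calV_{i-1}$ are semistable of strictly decreasing slopes. The last of these slopes is denoted $\mu_{\min}(\calV)$.
\end{definition}

Throughout, we abbreviate
\[
\mu:=\mu_{\min}(\calE).
\]
This is a rational number with denominator at most $n$. We use the following standard facts.

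\begin{proposition}\label{prop:standard}
Let $\calU$ and $\calV$ be nonzero vector bundles on $C$.
\begin{enumerate}
\item If $\calU$ is a quotient of $\calV$, then $\deg\calU\geq\rank(\calU)\,\mu_{\min}(\calV)$.
\item $\mu_{\min}(\calU\otimes\calV)=\mu_{\min}(\calU)+\mu_{\min}(\calV)$, and $\mu_{\min}(\Sym^j\calV)=j\,\mu_{\min}(\calV)$ for $j\geq0$.
\item If $\mu_{\min}(\calV)>2g-2$, then $H^1(C,\calV)=0$.
\item If $\calO_X(a)\otimes\pi^*\calM$ is ample, then $a\geq1$ and $a\mu+\deg\calM>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[\S\S1, 2, and 5]{But94} or the summary in \cite[\S2.2]{Par04}. Part (iv) is the easy direction of Miyaoka's ampleness criterion. Characteristic zero is needed for (ii).
\end{proof}

\section{Proof of Main Theorem}

\subsection{Two Lemmas}

\begin{lemma}\label{lem:truncation}
Let $\calK\subseteq\calE$ be a subsheaf such that $\calE/\calK$ has length two. Then $\calK$ has a nonzero subbundle $\calN$ with $\mu_{\min}(\calN)\geq\mu-1$ such that $\calE/\calN$ is either a torsion sheaf or a line bundle.
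\end{lemma}

\begin{proof}
Let $\calN$ be the step of the Harder--Narasimhan filtration of $\calK$ made up of the graded pieces of slope at least $\mu-1$. If $\calN=\calK$, we are done. Otherwise $\calK/\calN$ is a vector bundle of rank $s\geq1$ and slope less than $\mu-1$. Let $t$ be the length of the torsion subsheaf of $\calE/\calN$. Modulo torsion, $\calE/\calN$ is a quotient bundle of $\calE$ of rank $s$, so Proposition~\ref{prop:standard}(i) gives
\[
s\mu+t\;\leq\;\deg(\calE/\calN)\;=\;\deg(\calK/\calN)+2\;<\;s(\mu-1)+2.
\]
Thus $s+t<2$, which forces $s=1$ and $t=0$. So $\calE/\calN$ is a line bundle, and $\calN$ has rank $n-1>0$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $m\geq1$, and let $\calB$ be a line bundle on $C$ whose degree $b$ satisfies
\[
m\mu+b>1\qquad\text{and}\qquad m\lceil\mu\rceil+b>2.
\]
Then $\calQ:=\calO_X(m)\otimes\pi^*(\omega_C\otimes\calB)$ is very ample.
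\end{lemma}

\begin{proof}
Put $\calA:=\omega_C\otimes\calB$ and fix a subscheme $Z\subseteq X$ of length two. Let $\calN$ be given by Lemma~\ref{lem:truncation} for $\calK=\ker(\ev_1)$, and put $\calG:=\calE/\calN$. The symmetric algebra of $\calG$ is the quotient of that of $\calE$ by the ideal generated by $\calN$. In degree $m$ this gives an exact sequence
\[
0\longrightarrow\calI\longrightarrow\Sym^m\calE\longrightarrow\Sym^m\calG\longrightarrow0,
\]
where $\calI$ is the image of $\calN\otimes\Sym^{m-1}\calE$ under multiplication. Local sections of $\calN$ vanish on $Z$, hence so do those of $\calI$. The surjection \eqref{eq:ev}, twisted by $\calA$, therefore induces a surjection of sheaves
\[
\rho:\Sym^m\calG\otimes\calA\longrightarrow\pi_*(\calQ|_Z),
\]
and restriction to $Z$ factors as
\[
H^0(X,\calQ)=H^0(C,\Sym^m\calE\otimes\calA)
\xrightarrow{\ \alpha\ }H^0(C,\Sym^m\calG\otimes\calA)
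\xrightarrow{\ \beta\ }H^0(Z,\calQ|_Z).
\]
We show that $\alpha$ and $\beta$ are surjective.

By Proposition~\ref{prop:standard}(ii) and the first hypothesis,
\[
\mu_{\min}(\calN\otimes\Sym^{m-1}\calE\otimes\calA)\geq(\mu-1)+(m-1)\mu+b+(2g-2)>2g-2.
\]
So $H^1$ of this bundle vanishes. Since $H^1$ is right exact on a curve, $H^1(C,\calI\otimes\calA)=0$ as well, and $\alpha$ is surjective.

For $\beta$, it is enough that $H^1(C,\ker\rho)=0$. If $\calG$ is torsion, this holds because $\ker\rho$ has finite support. If $\calG$ is a line bundle, its degree is an integer, and is at least $\mu$ by Proposition~\ref{prop:standard}(i). Hence $\deg\calG\geq\lceil\mu\rceil$. By the second hypothesis, $\ker\rho$ is then a line bundle of degree
\[
m\deg\calG+b+(2g-2)-2>2g-2,
\]
so its $H^1$ vanishes.
\end{proof}

\subsection{A Numerical Estimate}

\begin{proposition}\label{prop:numerics}
Suppose that $k\geq n+2$ and that $\calL_i=\calO_X(a_i)\otimes\pi^*\calM_i$ is ample for $1\leq i\leq k$. Put $b_i:=\deg\calM_i$, $m:=\sum_ia_i-n$, and $b:=\deg\calE+\sum_ib_i$. Then
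\begin{enumerate}
\item $m\geq2$,
\item $m\mu+b>1$,
\item $m\lceil\mu\rceil+b>2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:standard}(iv) gives $a_i\geq1$ and $a_i\mu+b_i>0$, and (i) follows. Since $\deg\calE\geq n\mu$, every real number $x$ satisfies
\[
mx+b\;\geq\;\sum_{i=1}^k(a_ix+b_i)-n(x-\mu).
\]
At $x=\mu$, each $a_ix+b_i$ is a positive rational number with denominator at most $n$, so the right side is at least $k/n>1$. At $x=\lceil\mu\rceil$, each $a_ix+b_i$ is a positive integer and $x-\mu<1$, so the right side is greater than $k-n\geq2$.
\end{proof}

\subsection{Proof of the Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the notation of Proposition~\ref{prop:numerics}, the line bundle $\calB:=\det\calE\otimes\calM_1\otimes\dots\otimes\calM_k$ has degree $b$, and \eqref{eq:formulas} gives
\[
\omega_X\otimes\calL_1\otimes\dots\otimes\calL_k\cong\calO_X(m)\otimes\pi^*(\omega_C\otimes\calB).
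\]
That proposition verifies the hypotheses of Lemma~\ref{lem:criterion}, so this line bundle is very ample.
\end{proof}

\end{document}
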